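\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\odt}{\ensuremath{\mathsf{ODT}}\xspace}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\title{A Short Analysis of the Greedy Policy for Optimal Decision Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the optimal decision tree problem (\odt), one of $m$ hypotheses is drawn from a known distribution and must be identified by adaptive queries of least expected cost. Zhuo and Nagarajan showed that a natural greedy policy is an $8(1+\ln m)$-approximation for arbitrary costs, probabilities and responses. We give a one-page proof for the same policy in the same generality, which also improves the ratio to $4(1+\ln m)$. The proof charges each node of the greedy tree to those nodes of the optimal tree that contain more than half of its probability.
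\end{abstract}

\section{Introduction}

A physician ordering tests and a learning algorithm requesting labels face the same question: which observation should be paid for next, in order to single out the truth from a list of candidates? When the candidates have known prior probabilities and the objective is the expected total payment, this is the optimal decision tree (\odt) problem.

The problem is NP-hard~\cite{HR76}, and with $m$ hypotheses it has no $o(\log m)$-approximation unless $\mathrm{P}=\mathrm{NP}$~\cite{CPRAM11}. Matching $O(\log m)$ guarantees were first obtained through involved analyses~\cite{GNR17,CLS17,NKN20}. Zhuo and Nagarajan~\cite{ZN25} then proved a ratio of $8(1+\ln m)$ for a simple greedy policy, and theirs is the simplest analysis of the general problem that we know of. We reprove their theorem by a direct double count, and halve the constant.

\subsection{Problem Definition}

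An instance consists of a set $H$ of $m$ \emph{hypotheses} and a finite set $E$ of \emph{queries}. The hidden \emph{target} $h^*$ equals $h\in H$ with probability $p_h$, and we write $p(S)=\sum_{h\in S}p_h$. Asking query $e$ costs $c(e)\ge 0$ and reveals $e(h^*)$, where $e$ is a known function from $H$ to a set $R$ of \emph{responses}. Query $e$ \emph{separates} $g$ and $h$ if $e(g)\ne e(h)$. We assume that every two hypotheses are separated by some query, since otherwise there is no solution.

A policy is a decision tree. Each internal node $v$ carries a query $e_v$, and its branches correspond to the responses that can occur there. Every hypothesis follows one root-to-leaf path, and $V_v$ denotes the set of hypotheses whose path visits $v$. Any two such sets from the same tree are nested or disjoint. The tree is \emph{feasible} if $|V_v|=1$ at every leaf. Node $v$ is visited with probability $p(V_v)$, so the expected cost of a tree $\pi$ is
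\begin{equation}\label{eq:cost}
\cost(\pi)=\sum_{v\text{ internal in }\pi}p(V_v)\,c(e_v).
\end{equation}
We seek a feasible tree of least expected cost.

\paragraph{Greedy policies.}
A greedy policy chooses the query at each node by maximizing a local measure of benefit per unit cost. In the policy of~\cite{ZN25}, the benefit of a query is the expected number of remaining hypotheses that its response rules out. Table~\ref{tab:ratios} lists the guarantees closest to ours.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Responses & Costs & Probabilities & Ratio\\
\hline
\cite{AH12} & binary & any & uniform & $1+\ln m$\\
\cite{ACN24} & any & any & uniform & $4\ln m+O(1)$\\
\cite{Szy26} & any & any & uniform & $7.3\log_2 m$\\
\cite{GB09} & any & any & any & $O(\log(m\,c_{\max}/c_{\min}))$\\
\cite{GNR17,CLS17,NKN20} & any & any & any & $O(\log m)$\\
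\cite{ZN25} & any & any & any & $8(1+\ln m)$\\
\hline
Theorem~\ref{thm:main} & any & any & any & $4(1+\ln m)$\\
\hline
\end{tabular}
\caption{Guarantees for expected cost. The largest and smallest query costs are $c_{\max}$ and $c_{\min}$.}
\label{tab:ratios}
\end{table}

\subsection{Related Work}

For binary responses and unit costs, logarithmic guarantees go back to Kosaraju, Przytycka and Borgstrom~\cite{KPB99} and Dasgupta~\cite{Das04}. Adler and Heeringa~\cite{AH12} gave a short analysis for binary responses and uniform probabilities. They spread the greedy cost over pairs of hypotheses and collect it at the nodes of the optimal tree.

For the general problem, Guillory and Bilmes~\cite{GB09} obtained ratios that depend either on the smallest probability or on the spread of the costs. Gupta, Nagarajan and Ravi~\cite{GNR17} removed this dependence. Other $O(\log m)$-approximations are due to Cicalese, Laber and Saettler~\cite{CLS17} and Navidi, Kambadur and Nagarajan~\cite{NKN20}.

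A separate line of work treats \odt as a case of adaptive submodular cover~\cite{GK11}. In that framework Al-Thani, Cui and Nagarajan~\cite{ACN24} obtained leading constant $4$ for \odt with uniform probabilities. The proof in~\cite{ZN25} extends their method to arbitrary probabilities and loses a factor of two in doing so.

More recently, Szyfelbein~\cite{Szy26} gave a simple analysis of a different algorithm, which uses maximum coverage to select a batch of queries at a time. It approximates the worst-case and the average cost simultaneously. The average there is taken under the uniform distribution, so the result does not cover the setting of~\cite{ZN25}.

\subsection{Main Result and Techniques}

We analyze the policy of~\cite{ZN25} without modification. The following theorem implies their Theorem~1.1.

\begin{theorem}\label{thm:main}
For arbitrary costs, probabilities and responses, the expected cost of the greedy policy (Algorithm~\ref{alg:greedy}) is at most $4(1+\ln m)$ times the optimum.
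\end{theorem}

The proof in~\cite{ZN25} places both policies on a time axis and compares their probabilities of being unfinished at times $t$ and $t/L$. For each time and each greedy state it builds a path of cost at most $t/L$ in the optimal tree, with two cases according to how the path ends. It then evaluates a double integral and tunes $L$.

We replace this machinery by one relation between the two trees: an optimal node \emph{dominates} a greedy node if it contains more than half of the greedy node's probability. The queries at the nodes dominating a given greedy node would together make good progress there (Lemma~\ref{lem:lower}), so these nodes can pay for the greedy query. In the other direction, an optimal node dominates only a region of at most twice its own probability, so it is not charged too much (Lemma~\ref{lem:upper}). Neither lemma involves the costs, which enter only through the greedy choice in the last step.

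Several ingredients have earlier sources. The measure of progress and its harmonic-sum bound are those of~\cite{ACN24,ZN25}, and descend from the analysis of greedy set cover~\cite{Chv79}. Charging individual nodes of the optimal tree is in the spirit of~\cite{AH12}. Following a majority path in the optimal tree is also a known device, used with cardinalities in~\cite{NKN20,ZN25,Szy26}, and Lemma~\ref{lem:lower} takes the place of the bound for the ``stem'' in~\cite{ZN25}. The bound on the dominated region is a special case of Doob's maximal inequality~\cite{Doo53}, which we prove directly. Our contribution is to define the path by conditional probability, with no cost budget, so that this inequality controls the charge to each optimal node.

\section{\odt Greedy Algorithm}

Consider a node $w$ with $|V_w|\ge2$ and $p(V_w)>0$, and let $\Pr_w$ denote probability conditioned on $h^*\in V_w$. Query $e$ eliminates $g\in V_w$ exactly when it separates $g$ from $h^*$. The expected number of hypotheses that it eliminates is therefore
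\begin{equation}\label{eq:delta}
\Delta(e|w)=\sum_{g\in V_w}\Pr\nolimits_w[e(g)\ne e(h^*)].
\end{equation}

\begin{algorithm}[H]
\caption{The greedy policy of~\cite{ZN25}}\label{alg:greedy}
\begin{algorithmic}[1]
\State Start at the root $w$, where $V_w=H$.
\While{$|V_w|\ge2$}
\State Among queries separating some pair in $V_w$, let $e_w$ have the largest ratio $\Delta(e|w)/c(e)$.
\State Ask $e_w$, and move to the child whose set is $\{h\in V_w: e_w(h)=e_w(h^*)\}$.
\EndWhile
\State Output the remaining hypothesis.
\end{algorithmic}
\end{algorithm}

Ties are broken arbitrarily, and the ratio is $+\infty$ if $c(e)=0$. Nodes of probability zero contribute nothing to~\eqref{eq:cost} and may use any separating query.

Let $\pi$ be the greedy tree, and let $\cG$ be the set of its internal nodes of positive probability. Let $\pi^*$ be an optimal tree, and let $\cO$ be the set of its internal nodes.

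\begin{definition}[Progress]
The progress of query $e$ at $w\in\cG$ is $f(e,w)=\Delta(e|w)/(|V_w|-1)$.
\end{definition}

The denominator does not depend on $e$, so the greedy choice gives
\begin{equation}\label{eq:greedy}
c(e_w)\,f(e,w)\le c(e)\,f(e_w,w)\qquad\text{for all }w\in\cG\text{ and }e\in E.
\end{equation}

\begin{definition}[Domination]
A node $u$ of $\pi^*$ dominates $w\in\cG$, written $u\succ w$, if
\[
p(V_u\cap V_w)>\tfrac12\,p(V_w).
\]
\end{definition}

We begin with a lower bound on the progress available at a greedy node.

\begin{lemma}\label{lem:lower}
Every $w\in\cG$ satisfies
\[
\sum_{u\in\cO:\,u\succ w}f(e_u,w)\ \ge\ \frac12 .
\]
\end{lemma}

\begin{proof}
Fix $g\in V_w$ with $p_g\le p(V_w)/2$. All but at most one of the hypotheses in $V_w$ have this property. The path of $g$ in $\pi^*$ begins at the root, which dominates $w$, and ends at a leaf with set $\{g\}$, which does not. Let $v$ be the first node on this path that does not dominate $w$.

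If $h^*\notin V_v$, then $h^*$ leaves the path of $g$ at some proper ancestor $u$ of $v$. So $e_u(g)\ne e_u(h^*)$, and $u\succ w$ by the choice of $v$. By the union bound,
\[
\sum_{u\in\cO:\,u\succ w}\Pr\nolimits_w[e_u(g)\ne e_u(h^*)]\ \ge\ \Pr\nolimits_w[h^*\notin V_v]\ \ge\ \frac12 .
\]
Add this inequality over $|V_w|-1$ choices of $g$, apply~\eqref{eq:delta}, and divide by $|V_w|-1$.
\end{proof}

Next comes an upper bound on the progress made at the greedy nodes that one optimal node dominates.

\begin{lemma}\label{lem:upper}
Every $u\in\cO$ satisfies
\[
\sum_{w\in\cG:\,u\succ w}p(V_w)\,f(e_w,w)\ \le\ 2(1+\ln m)\,p(V_u).
\]
\end{lemma}

\begin{proof}
Let $X$ be the union of the sets $V_w$ with $u\succ w$. The maximal ones among these sets partition $X$, and each has more than half of its probability in $V_u$. Hence $p(X)\le 2p(V_u)$.

For $h\in V_w$, let $k_w(h)$ be the number of hypotheses that $e_w$ eliminates at $w$ when $h^*=h$. Then $p(V_w)\,\Delta(e_w|w)=\sum_{h\in V_w}p_h\,k_w(h)$, so the sum in the lemma is at most
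\[
\sum_{h\in X}p_h\sum_{w\in\cG:\,h\in V_w}\frac{k_w(h)}{|V_w|-1}.
\]
Fix $h$, and let $m=n_0>n_1>\dots>n_\ell=1$ be the sizes of the sets along its path in $\pi$. The inner sum is at most
\[
\sum_{i=0}^{\ell-1}\frac{n_i-n_{i+1}}{n_i-1}\ \le\ \sum_{i=0}^{\ell-1}\ \sum_{j=n_{i+1}}^{n_i-1}\frac1j\ =\ \sum_{j=1}^{m-1}\frac1j\ \le\ 1+\ln m .
\]
The total is thus at most $(1+\ln m)\,p(X)\le 2(1+\ln m)\,p(V_u)$.
\end{proof}

The theorem follows by summing over the pairs $u\succ w$ in two orders.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:cost},
\begin{align*}
\cost(\pi)=\sum_{w\in\cG}p(V_w)\,c(e_w)
&\le 2\sum_{w\in\cG}\ \sum_{u\in\cO:\,u\succ w}p(V_w)\,c(e_w)\,f(e_u,w)
&&\text{by Lemma~\ref{lem:lower}}\\
&\le 2\sum_{u\in\cO}c(e_u)\sum_{w\in\cG:\,u\succ w}p(V_w)\,f(e_w,w)
&&\text{by~\eqref{eq:greedy}}\\
&\le 4(1+\ln m)\sum_{u\in\cO}p(V_u)\,c(e_u)
&&\text{by Lemma~\ref{lem:upper}.}
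\end{align*}
The last sum is $\cost(\pi^*)$.
\end{proof}

\end{document}
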